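\documentclass[reqno,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{cit}[theorem]{Citation}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{main:H}{Theorem~\ref{thrm:main}}
\newtheorem*{main:contracting}{Theorem~\ref{thrm:contracting}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\tree}{\mathcal{T}}
\newcommand{\Til}{\mathcal{P}}
\newcommand{\F}{\mathrm{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Tilings, nerves and finiteness properties]{Tilings, nerves and finiteness properties of R\"over--Nekrashevych groups}
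\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Skipper and Zaremsky: the R\"over--Nekrashevych group $V_d(G)$ is of type $\F_\infty$ whenever the self-similar group $G$ has a nuclear, coarsely self-similar subgroup of type $\F_\infty$. Their additional ``orderly'' hypothesis is not needed, and $\F_\infty$ can be replaced by $\F_n$. The proof uses one directed poset, the Nerve Lemma and Brown's Criterion. The same argument shows that $V_d(G)$ is of type $\F_\infty$ for every contracting $G$, as conjectured by Nekrashevych.
\end{abstract}

\maketitle

\section*{Introduction}

Fix $d\ge 2$, and write $\tree_d$ for the rooted tree in which every vertex has $d$ children. To a self-similar group $G\le\Aut(\tree_d)$ one associates the \emph{R\"over--Nekrashevych group} $V_d(G)$, which consists of the homeomorphisms of $\partial\tree_d$ pieced together from prefix replacements and elements of $G$. Such groups go back to Scott \cite{Sco84} and R\"over \cite{Rov99}, and the general definition is due to Nekrashevych \cite{Nek04}. For trivial $G$ one gets the Higman--Thompson group $V_d$.

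A group is of \emph{type $\F_n$} if it has a classifying space with finite $n$-skeleton, and of \emph{type $\F_\infty$} if this holds for every $n$. Brown proved that $V_d$ is of type $\F_\infty$ \cite{Bro87}. Belk and Matucci proved the same for $V_2(G)$ with $G$ the Grigorchuk group \cite{BM16}, although this $G$ is not finitely presented. The main theorem of Skipper and Zaremsky \cite[Theorem~4.27]{SZ21} generalizes both results, by deducing type $\F_\infty$ for $V_d(G)$ from type $\F_\infty$ for a suitable subgroup $H\le G$. Later work treats the case $H=G$ for each $\F_n$ \cite{SWZ19,Li21}, places the Belk--Matucci theorem in general frameworks \cite{FH24,Far23}, and handles bounded automata groups \cite{BHM24}. We know of no second proof of the full theorem of \cite{SZ21}.

Here we give a short, self-contained proof of the following stronger statement. The terms are explained in Definition~\ref{def:hyp}.

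\begin{main:H}
Let $G\le\Aut(\tree_d)$ be self-similar. Let $H\le G$ be nuclear in $G$ and $A$-coarsely self-similar for some finite $A\subseteq V_d\cap\Aut(\tree_d)$. If $H$ is of type $\F_n$, where $1\le n\le\infty$, then so is $V_d(G)$.
\end{main:H}

The theorem in \cite{SZ21} is the case $n=\infty$, under the further assumption that the pair $(H,A)$ is ``orderly''. Changing the proofs of two lemmas gives a second result.

\begin{main:contracting}
If $G\le\Aut(\tree_d)$ is a contracting self-similar group, then $V_d(G)$ is of type $\F_\infty$.
\end{main:contracting}

Nekrashevych proved that these groups are finitely presented and conjectured that they are of type $\F_\infty$ \cite{Nek18}; this is also \cite[Question~5.6]{SZ21}. The bounded case is due to Belk, Hyde and Matucci \cite{BHM24}, who report that an announced approach to the general case has not produced a complete proof.

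The simplification comes from the choice of poset. In \cite{BM16,SZ21} a vertex is in effect a partition of $\partial\tree_d$ whose parts are labeled by cosets of $H$. A part can then be split in several ways, depending on a coset representative. To control this, \cite{SZ21} uses orderliness to construct least upper bounds, retracts to a Stein--Farley complex, gives that complex a polysimplicial structure, and proves that its descending links are flag. We instead allow certain finite sets as labels, alongside the cosets, and we allow a label to be enlarged. Each part then splits in exactly one way, and labels can be intersected. As a result the Nerve Lemma applies directly to the poset, and none of those four steps is needed.

Several ingredients are borrowed. The outline (a directed poset, filtered by the number of parts, with descending links computed by a nerve) is Brown's \cite{Bro87}. Coset labels come from \cite{BM16,SZ21}, and our description of vertices by embeddings is that of Farley and Hughes \cite{FH24}. Finite sets whose pairwise quotients lie in a self-similar set are the simplices of the Rips complexes that Nekrashevych uses to approximate limit spaces \cite{Nek14}. The proof of Proposition~\ref{prop:dlk} adapts the ground simplex argument of Belk and Forrest \cite{BF19}.

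Section~\ref{sec:groups} fixes notation. We build the poset in Section~\ref{sec:poset}, and in Section~\ref{sec:dlk} we study its descending links and prove Theorem~\ref{thrm:main}. Section~\ref{sec:ex} contains applications, including Theorem~\ref{thrm:contracting}.

\section{The groups}\label{sec:groups}

\subsection{Self-similar groups}

Let $X=\{1,\dots,d\}$. The vertices of $\tree_d$ are the finite words over $X$, and its boundary $C$ is the space of infinite words. We regard a finite word $w$ as the map $C\to C$, $\xi\mapsto w\xi$, whose image is the \emph{cone} $wC$. Composition of maps is written by juxtaposition. An automorphism $g$ of $\tree_d$ acts on $C$, and its \emph{state} at $w$ is the automorphism $g_w$ defined by
\begin{equation}\label{eq:state}
 g\,w=g(w)\,g_w ,
\end{equation}
where $g(w)$ is the image of the vertex $w$. Note that $(g_v)_w=g_{vw}$. A subset of $\Aut(\tree_d)$ is \emph{self-similar} if it contains all states of its elements.

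\begin{definition}[Nuclear, coarsely self-similar]\label{def:hyp}
Let $G\le\Aut(\tree_d)$ be self-similar and let $H\le G$. Call $H$ \emph{nuclear in $G$} if for each $g\in G$ there is a finite partition of $C$ into cones $wC$ with $g_w\in H$. For $A\subseteq\Aut(\tree_d)$, call $H$ \emph{$A$-coarsely self-similar} if $h_i\in H\cup A$ for all $h\in H$ and $i\in X$.
\end{definition}

\subsection{R\"over--Nekrashevych groups}

Let $G$ be a self-similar group. A \emph{local $G$-map} is a homeomorphism between clopen subsets of $C$ that agrees near each point with a map
\[
 ugv^{-1}\colon vC\to uC \qquad (u,v\text{ words},\ g\in G).
\]
By \eqref{eq:state}, the restriction of $ugv^{-1}$ to a smaller cone has the same form. Hence local $G$-maps are closed under composition and inversion. Finitely many of them with disjoint domains and disjoint images can be glued into one.

\begin{definition}[R\"over--Nekrashevych group]
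The group $V_d(G)$ consists of the local $G$-maps from $C$ onto $C$. We write $V_d$ for $V_d(\{\id\})$.
\end{definition}

Since $C$ is compact, this agrees with the definition by pairs of finite trees in \cite{SZ21}.

Let $N_k$ be the group of automorphisms whose states at all words of length $k$ are trivial. It is self-similar, and it is finite because it acts faithfully on $X^k$.

\begin{observation}\label{obs:finitary}
Every finite set $A\subseteq V_d\cap\Aut(\tree_d)$ lies in some $N_k$.
\end{observation}

\begin{proof}
If $a\in A$, then for all long enough $w$ the map $a\,w$ is a word. By \eqref{eq:state} this word is $a(w)$, and $a_w=\id$.
\end{proof}

\section{The poset of tilings}\label{sec:poset}

Throughout Sections~\ref{sec:poset} and~\ref{sec:dlk}, let $G$, $H$ and $A$ be as in Theorem~\ref{thrm:main}, and put $\Gamma=V_d(G)$. Fix $k$ with $A\subseteq N_k$ and put $N=N_k$. Thus
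\begin{equation}\label{eq:coarse}
 h_i\in H\cup N\qquad\text{for all } h\in H,\ i\in X .
\end{equation}

\subsection{Topological tools}

We write $|\mathcal{Q}|$ for the geometric realization of a poset $\mathcal{Q}$. It is contractible if $\mathcal{Q}$ has a greatest element, and more generally if $\mathcal{Q}$ is non-empty and directed. Type $\F_n$ is preserved by finite direct products and by passing to or from a subgroup of finite index. Beyond such basic facts we use two results.

\begin{cit}[Brown's Criterion; {\cite{Bro87}, \cite[Theorem~7.3.1]{Geo08}}]\label{cit:brown}
Let $1\le n<\infty$. Suppose a group acts on an $(n-1)$-connected simplicial complex with finitely many orbits of simplices. If the stabilizer of each simplex fixes it pointwise and is of type $\F_n$, then the group is of type $\F_n$.
\end{cit}

\begin{cit}[Nerve Lemma; {\cite[Theorem~10.6]{Bjo95}}]\label{cit:nerve}
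Suppose a simplicial complex is the union of a family of subcomplexes, all of whose non-empty finite intersections are contractible. Then it is homotopy equivalent to the nerve of the family, whose simplices are the finite subfamilies with non-empty intersection.
\end{cit}

\subsection{Tiles}

A \emph{chart} is a local $G$-map with domain $C$. Words and elements of $\Gamma$ are charts, and so are compositions of charts. If the charts $\varphi$ and $\psi$ have the same image, we call $\varphi^{-1}\psi\in\Gamma$ their \emph{quotient}. When this quotient is a tree automorphism $g$, equation \eqref{eq:state} gives $\psi w=\varphi\,g(w)\,g_w$. Consequently,
\begin{equation}\label{eq:quotient}
 \text{if $\varphi v$ and $\psi w$ have the same image, then }(\varphi v)^{-1}(\psi w)=g_w .
\end{equation}

\begin{definition}[Tile, support, region]
A non-empty set of charts is \emph{small} if its members have the same image and all their quotients lie in $N$. A \emph{tile} is a set of charts that is either small or a coset $\varphi H$.

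Let $P$ be a tile and $\varphi\in P$. The \emph{support} of $P$ is $\varphi(C)$, and its \emph{regions of depth $j$} are the sets $\varphi(wC)$ with $w\in X^j$. These do not depend on $\varphi$, since quotients within a tile are tree automorphisms.
\end{definition}

Every singleton is a tile, and any non-empty intersection of tiles is a tile. A chart $\varphi$ lies in only finitely many tiles, since each of them is $\varphi H$ or a subset of $\varphi N$.

For a region $U$ of $P$ of depth $1$, put
\[
 P[U]=\{\varphi i\mid \varphi\in P,\ i\in X,\ \varphi(iC)=U\}.
\]

\begin{lemma}[Splitting]\label{lem:split}
The set $P[U]$ is contained in a tile. If $P$ is small, then so is $P[U]$.
\end{lemma}

\begin{proof}
If $P$ is small, use \eqref{eq:quotient} and the self-similarity of $N$. If $P$ is a coset of $H$, then all quotients within $P[U]$ lie in $H\cup N$, by \eqref{eq:quotient} and \eqref{eq:coarse}. Fix $\alpha\in P[U]$. Suppose $P[U]$ contained both $\alpha h$ with $h\in H\setminus N$ and $\alpha a$ with $a\in N\setminus H$. Their quotient $h^{-1}a$ would lie in neither of the groups $H$ and $N$, a contradiction. So $P[U]\subseteq\alpha H$ or $P[U]\subseteq\alpha N$, and in the second case $P[U]$ is small.
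\end{proof}

\begin{definition}[Child, descendant]
The \emph{child} of $P$ at $U$ is the intersection of all tiles containing $P[U]$. Thus each tile has $d$ children, which are again tiles. The \emph{descendants} of $P$ are $P$ itself, its children, their children, and so on.
\end{definition}

\begin{example}
In the Grigorchuk group, let $a$ be the generator that switches the first letter, and let $H$ be the Klein four-group formed by the other three generators and $\id$. Take $N=N_1=\{\id,a\}$. The states of elements of $H$ at one letter $i$ make up $\{\id,a\}$, and those at the other letter $j$ make up $H$. So the children of $\varphi H$ are the small tile $\{\varphi i,\varphi ia\}$ and the coset $\varphi jH$.
\end{example}

Induction on depth gives the following.

\begin{observation}\label{obs:desc}
A tile $P$ has exactly one descendant $P|_U$ supported on each of its regions $U$, and no other descendants. Moreover:
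\begin{enumerate}
\item If $\varphi\in P$, then $\varphi w\in P|_{\varphi(wC)}$ for every word $w$.
\item If $P$ is contained in a tile $P'$, then $P|_U\subseteq P'|_U$.
\item If $P$ is small, then $P|_U$ is small and consists of charts $\varphi w$ with $\varphi\in P$. \qed
\end{enumerate}
\end{observation}

We say that a tile $Q$ lies \emph{above} $P$ if $Q$ contains a descendant of $P$. This relation is transitive by (2).

\begin{lemma}[Local upper bounds]\label{lem:local}
Suppose $\xi\in C$ lies in the supports of tiles $P$ and $P'$. Then there is a tile above both $P$ and $P'$ whose support is a cone containing $\xi$.
\end{lemma}

\begin{proof}
By symmetry it suffices to show that $uH$ lies above $P$ for every long enough prefix $u$ of $\xi$. Fix $\varphi\in P$. Let $w_j$ be the prefix of length $j$ of $\varphi^{-1}(\xi)$, and let $P_j$ be the descendant of $P$ containing $\varphi w_j$. If no $P_j$ is small, then $P_j=\varphi w_jH$ for all $j$. If some $P_j$ is small, then $P_{j+k},P_{j+k+1},\dots$ are singletons, by Observation~\ref{obs:desc}(3), \eqref{eq:quotient} and the definition of $N=N_k$. Either way, $P_j\subseteq\varphi w_jH$ for all large $j$.

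Near $\varphi^{-1}(\xi)$ the chart $\varphi$ agrees with some $ugv^{-1}$. Write $\varphi^{-1}(\xi)=v\eta$. For large $j$ we have $w_j=vt_j$ for a prefix $t_j$ of $\eta$, and
\[
 \varphi w_j=u_j\,g_{t_j},\qquad\text{where } u_j=u\,g(t_j).
\]
The words $u_j$ run through all long enough prefixes of $\xi$. Since $H$ is nuclear, the state of $g$ at some prefix of $\eta$ lies in $H$. By \eqref{eq:coarse}, the later states of $g$ along $\eta$ either stay in $H$ forever, or enter $N$ and are trivial after $k$ more steps. So for all large $j$ we have $g_{t_j}\in H$, and hence $P_j\subseteq u_jH$.
\end{proof}

Lemmas~\ref{lem:split} and~\ref{lem:local} are the only places where we use that $H$ is nuclear, that \eqref{eq:coarse} holds, or that $N$ is anything more than a finite set of tree automorphisms containing $\id$.

\subsection{Tilings}

\begin{definition}[Tiling]
A \emph{tiling} is a finite set of tiles whose supports partition $C$. For tilings $x$ and $y$, write $x\le y$ if every tile of $y$ lies above a tile of $x$. Let $\Til$ be the set of tilings, and $\Til_m$ the set of those with at most $m$ tiles.
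\end{definition}

If $x\le y$, then the partition given by $y$ refines the one given by $x$. If in addition $x$ and $y$ have equally many tiles, then the partitions agree and each tile of $x$ is contained in the corresponding tile of $y$. Hence $\le$ is a partial order. The group $\Gamma$ acts on charts by composition on the left. This action preserves tiles and children, so $\Gamma$ acts on the posets $\Til$ and $\Til_m$.

\begin{lemma}[Contractible]\label{lem:contractible}
The poset $\Til$ is directed, so $|\Til|$ is contractible.
\end{lemma}

\begin{proof}
Let $x,y\in\Til$. By Lemma~\ref{lem:local} and compactness, $C$ is covered by finitely many cones, each of which supports a tile lying above a tile of $x$ and above a tile of $y$. Any two cones are nested or disjoint, so the maximal ones partition $C$. The corresponding tiles form an upper bound of $x$ and $y$.
\end{proof}

\begin{lemma}[Orbits and stabilizers]\label{lem:action}
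The action of $\Gamma$ on $|\Til_m|$ has finitely many orbits of simplices. If $H$ is of type $\F_n$, then so is every simplex stabilizer.
\end{lemma}

\begin{proof}
Let $x=\{P_1,\dots,P_r\}\in\Til_m$. Choose $\varphi_i\in P_i$ and write $P_i=\varphi_iS_i$. Then $S_i$ contains $\id$, and is either $H$ or a subset of $N$. So there are finitely many possibilities for the list $S_1,\dots,S_r$. If $\{\psi_1S_1,\dots,\psi_rS_r\}$ is another tiling with the same list, then the maps $\psi_i\varphi_i^{-1}$ glue to an element of $\Gamma$ carrying $x$ to it. Thus there are finitely many orbits of vertices.

The elements of $\Gamma$ fixing every $P_i$ form a subgroup of finite index in the stabilizer of $x$. The map $\gamma\mapsto(\varphi_i^{-1}\gamma\varphi_i)_i$ identifies this subgroup with
\[
 \prod_{i=1}^r\{g\in\Gamma\mid gS_i=S_i\},
\]
the inverse being given by gluing. Each factor is $H$ or a subset of $N$. So the stabilizer of $x$ is of type $\F_n$ if $H$ is.

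Finally, only finitely many $y\in\Til_m$ satisfy $y\ge x$. Indeed, a partition of $C$ into at most $m$ cones only involves words of length less than $m$. So each tile of $y$ contains one of the finitely many charts $\varphi_iw$ with $w$ of length less than $m$, and each chart lies in finitely many tiles. It follows that $x$ is the least element of only finitely many chains in $\Til_m$, and that the stabilizer of each such chain has finite index in the stabilizer of $x$. Both claims follow.
\end{proof}

\section{Descending links}\label{sec:dlk}

In this section we show that $|\Til_m|$ is highly connected for large $m$. For a tiling $x$ with exactly $m$ tiles, put
\[
 L(x)=\{y\in\Til_{m-1}\mid y\le x\}.
\]

\begin{definition}[Merge, compatible]
A \emph{merge} of $x$ is a tile $Q$ each of whose $d$ children is contained in a tile of $x$. Replacing those $d$ tiles by $Q$ gives a tiling $x_Q\in L(x)$, and we put
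\[
 L_Q=\{y\in\Til\mid y\le x_Q\}\subseteq L(x).
\]
A finite non-empty set of merges is \emph{compatible} if any two of its members have equal or disjoint supports, and the members with any given support have a chart in common.
\end{definition}

Note that $y\in L(x)$ belongs to $L_Q$ if and only if $Q$ lies above a tile of $y$.

\begin{lemma}[Covering the link]\label{lem:cover}
The subcomplexes $|L_Q|$ cover $|L(x)|$. For a finite non-empty set $\mu$ of merges, $\bigcap_{Q\in\mu}L_Q$ is non-empty if and only if $\mu$ is compatible, and in that case it has a greatest element.
\end{lemma}

\begin{proof}
Let $y\in L(x)$. More than one tile of $x$ lies above some tile $P$ of $y$. The supports of these tiles are regions of $P$ that partition its support. Choose one of greatest depth, say $\varphi(wiC)$ with $\varphi\in P$ and $i\in X$. Then all $d$ regions $\varphi(wjC)$, $j\in X$, are supports of tiles of $x$. So $Q=P|_{\varphi(wC)}$ is a merge, and $y\in L_Q$. Since each $L_Q$ is closed downward, every chain in $L(x)$ lies in some $L_Q$.

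Now suppose $y\in\bigcap_{Q\in\mu}L_Q$. If two members of $\mu$ have overlapping supports, then they lie above the same tile $P$ of $y$. Their supports are then regions of $P$, and so are nested. Each is the union of exactly $d$ supports of tiles of $x$, so they are equal, say to $U$. Every member of $\mu$ with support $U$ contains $P|_U$. Hence $\mu$ is compatible.

Conversely, let $\mu$ be compatible. For each support $U$ occurring in $\mu$, let $Q_U$ be the intersection of the members of $\mu$ with support $U$. This is a tile, and it is a merge by Observation~\ref{obs:desc}(2). The $Q_U$ have disjoint supports, so we can substitute all of them into $x$. The resulting tiling $x_\mu$ belongs to $L_Q$ for every $Q\in\mu$. For any $y$ as in the previous paragraph we have $P|_U\subseteq Q_U$, and so $y\le x_\mu$.
\end{proof}

\begin{proposition}[Connectivity of links]\label{prop:dlk}
Let $n\ge0$. If $x$ has at least $d^2(n+1)+d$ tiles, then $|L(x)|$ is $n$-connected.
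\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cover} and the Nerve Lemma, $|L(x)|$ is homotopy equivalent to the complex $K$ whose simplices are the compatible sets of merges.

Any $d$ tiles of $x$ can be merged: choose charts $\varphi_1,\dots,\varphi_d$ from them, and define a chart $\beta$ by $\beta(i\xi)=\varphi_i(\xi)$. Then $\{\beta\}$ is a merge, with children $\{\varphi_i\}$. We can therefore choose merges $B_1,\dots,B_r$ with pairwise disjoint supports, where $r=d(n+1)+1$. Let $K_j$ be the closed star of $B_j$ in $K$.

If $\mu\cup\{B_i\}$ and $\mu\cup\{B_j\}$ are compatible, then so is $\mu\cup\{B_i,B_j\}$, because distinct $B_i$ and $B_j$ have disjoint supports. Hence the intersection of any non-empty subfamily of the $K_j$ is a cone, with any of the corresponding $B_j$ as apex. By the Nerve Lemma, $K_1\cup\dots\cup K_r$ is contractible.

A simplex $\mu$ of dimension at most $n$ involves at most $d(n+1)<r$ tiles of $x$. So the support of some $B_j$ misses the supports of all members of $\mu$, and then $\mu$ lies in $K_j$. Thus the $n$-skeleton of $K$ lies in a contractible subcomplex, and $K$ is $n$-connected.
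\end{proof}

\begin{corollary}\label{cor:sublevel}
If $m\ge d^2(n+1)+d$, then $|\Til_m|$ is $n$-connected.
\end{corollary}

\begin{proof}
We use the usual Morse theoretic argument. Give a tiling $x$ the \emph{weight}
\[
 \sum_{P\in x}\min(\#P,\#N+1).
\]
A tile properly contained in another tile is small, so it has at most $\#N$ elements. Hence if $x<y$ have equally many tiles, then $x$ has strictly smaller weight than $y$.

For $\ell>m$, build $|\Til_\ell|$ from $|\Til_{\ell-1}|$ by adding the tilings with exactly $\ell$ tiles in order of \emph{decreasing} weight. There are finitely many weights, and no two of these tilings with the same weight are adjacent. Adding $x$ cones off the join
\[
 |L(x)|*|\{y\in\Til_\ell\mid y>x\}| .
\]
This join is $n$-connected by Proposition~\ref{prop:dlk}, whether or not the second factor is empty. So each inclusion $|\Til_{\ell-1}|\to|\Til_\ell|$ induces isomorphisms on $\pi_i$ for $i\le n$, and hence so does $|\Til_m|\to|\Til|$. Now apply Lemma~\ref{lem:contractible}.
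\end{proof}

\begin{theorem}\label{thrm:main}
Let $G\le\Aut(\tree_d)$ be self-similar. Let $H\le G$ be nuclear in $G$ and $A$-coarsely self-similar for some finite $A\subseteq V_d\cap\Aut(\tree_d)$. If $H$ is of type $\F_n$, where $1\le n\le\infty$, then so is $V_d(G)$.
\end{theorem}

\begin{proof}
We may assume $n$ is finite. By Corollary~\ref{cor:sublevel}, $|\Til_m|$ is $(n-1)$-connected for large $m$. The action of $V_d(G)$ preserves the order, so the stabilizer of a simplex fixes it pointwise. Lemma~\ref{lem:action} supplies the other hypotheses of Brown's Criterion.
\end{proof}

Taking $H=G$ and $A=\{\id\}$ recovers \cite[Corollary~4.28]{SZ21} and \cite[Theorem~4.15]{SWZ19}.

\begin{corollary}
If $G\le\Aut(\tree_d)$ is self-similar and of type $\F_n$, then $V_d(G)$ is of type $\F_n$. \qed
\end{corollary}

\section{Examples}\label{sec:ex}

\subsection{\v Suni\'c groups and their relatives}

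When $G$ is generated by $H$ and $A$, the standard length-halving argument for the Grigorchuk group shows that $H$ is nuclear.

\begin{corollary}\label{cor:generated}
Let $A\le V_d\cap\Aut(\tree_d)$ be a finite self-similar group, and let $H\le\Aut(\tree_d)$ be $A$-coarsely self-similar and of type $\F_n$. Then $G=\langle H,A\rangle$ is self-similar and $V_d(G)$ is of type $\F_n$.
\end{corollary}

\begin{proof}
The set $H\cup A$ is self-similar and $(gg')_w=g_{g'(w)}g'_w$, so $G$ is self-similar. Choose $k$ with $A\le N_k$. If $g$ is a product of $\ell\ge2$ factors taken alternately from $H$ and $A$, then its states at words of length $k$ are products of at most $\lceil\ell/2\rceil<\ell$ elements of $H\cup A$. If $g\in A$, these states are trivial. By induction on $\ell$, the subgroup $H$ is nuclear in $G$, and Theorem~\ref{thrm:main} applies.
\end{proof}

With $A$ generated by a cyclic permutation of the first letter and $H$ finite, this covers the \v Suni\'c groups of \cite[Section~5.2]{SZ21}. It also covers the Gupta--Sidki group, for which orderliness fails \cite[Remark~4.6]{SZ21} and which was first treated in \cite{BHM24}.

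\subsection{Contracting groups}

A self-similar group $G$ is \emph{contracting} if there is a finite set $S\subseteq G$ such that, for each $g\in G$, we have $g_w\in S$ for all long enough $w$.

\begin{theorem}\label{thrm:contracting}
If $G\le\Aut(\tree_d)$ is a contracting self-similar group, then $V_d(G)$ is of type $\F_\infty$.
\end{theorem}

\begin{proof}
Let $N\subseteq S$ be the \emph{nucleus}, that is, the set of elements that equal $g_w$ for some fixed $g\in G$ and infinitely many $w$. It is finite and self-similar, and it contains $\id$. Since $S$ is finite, each $g\in G$ has $g_w\in N$ for all long enough $w$.

Define tiles using this $N$ and $H=\{\id\}$, so that every tile is small. As noted after Lemma~\ref{lem:local}, the rest of Sections~\ref{sec:poset} and~\ref{sec:dlk} applies unchanged once we verify Lemmas~\ref{lem:split} and~\ref{lem:local}. The first follows from \eqref{eq:quotient} and the self-similarity of $N$.

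For the second, let $\xi$ lie in the supports of $P$ and $P'$, and let $\varphi\in P$. Near $\varphi^{-1}(\xi)$ the chart $\varphi$ has the form $ugv^{-1}$. So by \eqref{eq:state}, for every long enough prefix $t$ of $\xi$, some $\varphi w$ lies in $tG$. The descendant of $P$ containing $\varphi w$ is then a subset of $tG$, since $N\subseteq G$. The same holds for $P'$. We can therefore fix a prefix $t$ of $\xi$ and descendants $R,R'\subseteq tG$ of $P,P'$.

The quotients within $R\cup R'$ form a finite subset of $G$. Choose $j$ so that all their states at words of length $j$ lie in $N$. Let $U$ be the cone of depth $j$ in $tC$ that contains $\xi$. By Observation~\ref{obs:desc}(3) and \eqref{eq:quotient}, the set $R|_U\cup R'|_U$ is small. It is thus a tile with support $U$ lying above both $P$ and $P'$.

The proof of Theorem~\ref{thrm:main} now goes through, and the trivial group $H$ is of type $\F_\infty$.
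\end{proof}

\subsection{Cloning systems}

We have not used the description of $V_d(G)$ by a cloning system \cite[Theorem~2.6 and Corollary~2.7]{SZ21}, but it too follows quickly from \eqref{eq:state}. In this subsection we use the notation of \cite[Section~2]{SZ21}.

Let $f=\sigma(f_1,\dots,f_m)\in S_m\wr G$ act on $\{1,\dots,m\}\times C$ by $(i,\xi)\mapsto(\sigma(i),f_i(\xi))$. This action is faithful. Let
\[
 \lambda_\ell\colon\{1,\dots,m+d-1\}\times C\to\{1,\dots,m\}\times C
\]
send $(\ell+j-1,\xi)$ to $(\ell,j\xi)$ for $j\in X$, and match the remaining copies of $C$ in order. By \eqref{eq:state}, the cloning maps are
\[
 (f)\kappa_\ell^m=\lambda_{\sigma(\ell)}^{-1}\,f\,\lambda_\ell .
\]
Axiom (C1) follows by cancelling $\lambda\lambda^{-1}$. Axiom (C2) holds because subdivisions of two different copies of $C$ commute. Axiom (C3) holds because the destination of an unsubdivided copy depends only on $\sigma$ and $\ell$.

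For a finite tree $T$ with leaves $u_1,\dots,u_m$ in order, put $\lambda_T(i,\xi)=u_i\xi$. The homeomorphism $\lambda_{T_-}f\lambda_{T_+}^{-1}$ is unchanged when the triple $(T_-,f,T_+)$ is expanded, so we get a surjective homomorphism from the group of the cloning system to $V_d(G)$. If $\lambda_{T_-}f\lambda_{T_+}^{-1}=\id$, then $T_-$ and $T_+$ define the same partition of $C$, so $T_-=T_+$ and $f=\id$. The homomorphism is therefore an isomorphism. The case $G=\Aut(\tree_d)$ gives the full almost-automorphism group.

\end{document}
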